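\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\crt}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\wfp}{wfp}
\DeclareMathOperator{\OR}{OR}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{On Successor Cardinals and the Mouse Order for Weasels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

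\begin{abstract}
Kruschewski and Schlutzenberg proved Steel's conjecture on the mouse order
for weasels in which no initial segment satisfies $KP$ and has a Woodin
cardinal. We derive their theorem, without forcing, from a single bound on
the heights of iterates. The proof treats singular and regular cardinals
alike, and shows that $\W\leq^{*}\R$ iff $\alpha^{+\W}\leq\alpha^{+\R}$ for
all $\alpha$ in a club.

We also give a short verification of their counterexample to the
unrestricted conjecture.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a measurable cardinal. A conjecture of Steel
\cite[p.~28]{CMIP} says that for $1$-small, $\Omega+1$-iterable weasels,
$\W\leq^{*}\R$ holds exactly when $\alpha^{+\W}\leq\alpha^{+\R}$ for all
regular $\alpha$ in some club subset of $\Omega$. Here a weasel is a premouse
of height $\Omega$, and $\W\leq^{*}\R$ means that the last model on the
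$\W$-side of the coiteration is an initial segment of the last model on the
$\R$-side.

Steel settled the case in which comparison is linear. Kruschewski and
Schlutzenberg \cite{KS} proved the conjecture for weasels having no
admissible initial segment with a Woodin cardinal. They also showed that it
fails inside an admissible mouse with a $\Sigma_1$-Woodin cardinal.

Their positive result rests on two key lemmas, one for trees which fix a
regular cardinal $\delta$ and one for trees which send a smaller ordinal to
$\delta$.\footnote{Our comparisons are with the arXiv version of July 2022.}
Each collapses $\delta$, establishes iterability in the generic extension,
computes the complexity of a set of putative trees, and applies
$\Sigma^1_1$-bounding. The second also needs a long analysis of admissibility
under iteration maps.

We will obtain their result, Theorem \ref{main}, from one statement which
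applies to trees of both kinds: iterating a suitable level of $\W$ of size
$\alpha$ for at most $\alpha$ steps never reaches height $\alpha^{+\W}$
(Lemma \ref{key}). The bound is the rank of a tree of finite sequences which
belongs to $\W$. No generic extension or complexity calculation is needed,
and a short observation about degrees replaces the analysis of admissibility.
Since regularity plays no role, the conclusion is somewhat stronger than
conjectured.

The idea of excluding illfounded iterates by Ville's Lemma and the Zipper
Lemma, and deducing a bound from this, is due to Kruschewski and
Schlutzenberg. Our rank computation is the classical one behind the
Kunen--Martin Theorem \cite{DST} and the undefinability of wellorder
\cite{LE}. A tree searching for an illfounded structure is used for a
different purpose in \cite{HOD}.

Section \ref{counter} is not needed for Theorem \ref{main}. There we follow
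the construction of the counterexample in \cite{KS}, but replace its longest
step, the preservation of $KP$ under $\delta$-c.c.\ forcing, by a computation
with Boolean values. No result of \cite{KS} is assumed in either section.

Premice and iteration trees are as in \cite{Outline}. We write $N|\xi$ for
the initial segment of $N$ of height $\xi$, and $N\|\xi$ for its passive
version. All iteration trees are normal and maximal, and start from passive
premice satisfying $ZFC^-$. For $\T$ of limit length, $\delta(\T)$ is the
supremum of the lengths of its extenders and $\M(\T)$ is its common part
model. Definability always allows parameters, and wellfounded parts are
identified with their transitive collapses.

\section{Where the Conjecture Is True}

In this section $\Omega$ need only be inaccessible, unless we say otherwise.
Every weasel then satisfies $ZFC$. Besides the copying construction and the
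usual agreement between the models of a tree, we use four classical facts.

\begin{itemize}
\item[(F1)] \emph{Comparison} \cite[\S3]{CMIP}. The coiteration of two
$\Omega+1$-iterable weasels succeeds, with trees of length at most $\Omega+1$
whose extenders have length less than $\Omega$. One of the last models is a
weasel and is an initial segment of the other.

\item[(F2)] \emph{Dropping branches} \cite[\S3]{Outline}. Let $N$ be the
model at the end of a wellfounded branch which drops. Let $N^*$ be the
premouse to which the last drop in model is made, and let $k<\omega$ be the
final degree. Then $N^*$ is a proper initial segment of an earlier model, the
iteration map $N^*\to N$ is $r\Sigma_{k+1}$-elementary, and $\rho_{k+1}^N$ is
at most the critical point of some extender used on the branch. In
particular, $N$ is not a weasel.

\item[(F3)] \emph{The Zipper Lemma} \cite{MS}, \cite[\S6]{Outline}. Let
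$b\neq c$ be cofinal branches of $\T$, let $\delta=\delta(\T)$, and let
$A\subset\delta$ with $\delta,A\in\wfp(\M_b^\T)\cap\wfp(\M_c^\T)$. Then some
$\kappa<\delta$ is ${<}\delta$-$A$-reflecting in $\M(\T)$.

\item[(F4)] \emph{Ville's Lemma} \cite[II.8]{Barwise}. The wellfounded part
of a model of $KP$ is admissible.
\end{itemize}

\begin{defn}
A premouse is \emph{admissible} if it is passive and satisfies $KP$. It is
\emph{modest} if none of its initial segments, itself included, is admissible
and has a Woodin cardinal.

For a passive premouse $K$, we obtain $\Ad(K)$ by continuing the
$J$-hierarchy of $K$, without new extenders, up to the first admissible level
above $K$. Its universe is the least admissible set having $K$ as an element.
\end{defn}

We begin with two well-known observations.

\begin{lem}\label{lined}
Let $K=N|\delta$ be a passive initial segment of a premouse $N$. Then either
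$\Ad(K)\unlhd N$, or $N$ is a proper level of $\Ad(K)$. The former holds if
$N$ has an extender indexed above $\delta$.
\end{lem}

\begin{proof}
This is clear if there is no such extender. Otherwise let $\beta>\delta$ be
the least index. Then $N\|\beta\models ZFC^-$, so there are admissible levels
between $\delta$ and $\beta$.
\end{proof}

\begin{lem}\label{proj}
If $\delta$ is a cardinal of an admissible premouse $N$, then every bounded
$\Sigma_1^N$ subset of $\delta$ belongs to $N$. That is,
$\rho_1^N\geq\delta$.
\end{lem}

\begin{proof}
Let $X\subset\rho<\delta$ be $\Sigma_1^N$. The pairs $(\xi,y)$ such that $y$
is the $<_N$-least witness to $\xi\in X$ form a $\Delta_1^N$ class. Enumerate
it in increasing $<_N$-order. By $\Sigma$-recursion, every initial part of
the enumeration of length less than $\OR^N$ is in $N$. As $N$ has no
injection of $\delta$ into $\rho$, the whole enumeration has length less than
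$\delta$. So it belongs to $N$, and so does $X$.
\end{proof}

The next lemma is the place where modesty is used.

\begin{lem}\label{branch}
Let $P\models ZFC^-$ be a modest premouse with a largest cardinal. Let $\T$
be a tree on $P$ of limit length, and put $Q=\Ad(\M(\T))$. Suppose that $b$
is a cofinal wellfounded branch and that $c$ is a cofinal branch with
$\OR^Q\subset\wfp(\M_c^\T)$. Then $b=c$.
\end{lem}

\begin{proof}
Let $\delta=\delta(\T)$. By the elementarity of the iteration maps, all
proper initial segments of the models of $\T$ and of $\M_b^\T$ are modest.
Lemma \ref{lined}, applied to the wellfounded levels of $\M_c^\T$, gives
$Q\subset\wfp(\M_c^\T)$. Now $\delta$ is a limit of cardinals of $\M_c^\T$.
Hence $\delta$ is a cardinal of $Q$ and, by acceptability, every bounded
subset of $\delta$ in $Q$ belongs to $\M(\T)$.

We first show that $Q\unlhd\M_b^\T$. If not, $\M_b^\T$ is a proper level of
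$Q$. Then either it equals $\M(\T)$ and has no largest cardinal, or it is not
admissible. In both cases it is not elementarily equivalent to $P$, so $b$
drops. By (F2), some bounded subset of $\delta$ is definable over $\M_b^\T$
without belonging to it. This set lies in $Q\setminus\M(\T)$, which is
impossible.

Now suppose that $b\neq c$. By (F3), $\delta$ is Woodin in $Q$, so $Q$ is not
modest. Thus $Q=\M_b^\T$, and $b$ drops because $P$ has no Woodin cardinal.
Let $N^*$ and $k$ be as in (F2). By Lemma \ref{proj},
\[
\rho_{k+1}^Q<\delta\leq\rho_1^Q .
\]
So $k\geq1$, and the map $N^*\to Q$ is $\Sigma_2$-elementary. It follows that
$N^*$ is admissible: the hypothesis of an instance of $\Sigma_0$-collection
is $\Pi_2$ and passes up to $Q$, and its conclusion is $\Sigma_1$ and passes
back down. Also $N^*$ has a Woodin cardinal, as this is a $\Sigma_2$
statement. But $N^*$ is a proper initial segment of a model of $\T$, and so
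is modest, a contradiction.
\end{proof}

It follows that even an illfounded model of set theory iterates such a mouse
correctly, provided the length of the iteration is wellfounded.

\begin{lem}\label{correct}
Let $P$ be as in Lemma \ref{branch} and $\omega_1+1$-iterable. Let $\A$ be a
countable model of $ZFC^-$ with $P,\theta\in\wfp(\A)$. If
\[
\A\models\text{``$\T$ is an iteration tree on $P$ of length $\theta+1$, with
transitive models''},
\]
then $\M_\theta^\T$ is wellfounded.
\end{lem}

\begin{proof}
Let $H=\wfp(\A)$ and fix a strategy $\Sigma$ for $P$. We show by induction on
$\eta\leq\theta$ that $\M_\eta^\T\in H$ and that, if $\eta<\theta$, then
$\T\res(\eta+1)$ follows $\Sigma$. As $\A$ is an $\omega$-model, it computes
fine structure, ultrapowers and direct limits of objects in $H$ correctly, up
to isomorphism. So the successor step holds because $\Sigma$ is an iteration
strategy.

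Let $\eta$ be a limit. Then $\T\res\eta$ belongs to $H$ and follows $\Sigma$.
Put $b=\Sigma(\T\res\eta)$, $c=[0,\eta)_T$ and $Q=\Ad(\M(\T\res\eta))$. By
(F4), $Q\subset H$. If $\M_\eta^\T$ were illfounded, it would contain all
ordinals of $H$, and Lemma \ref{branch} would give $c=b$, although $b$ is
wellfounded. So $\M_\eta^\T\in H$. If $\eta<\theta$, then the extender
$E_\eta^\T$ of $\M_\eta^\T$ is indexed above $\delta(\T\res\eta)$. Hence
$Q\unlhd\M_\eta^\T$ by Lemma \ref{lined}, and $c=b$ by Lemma \ref{branch}.
\end{proof}

\begin{defn}
Let $\alpha$ be an infinite cardinal of a weasel $\W$. An
\emph{$\alpha$-level} of $\W$ is a premouse $P=\W\|\xi$ such that
$\alpha<\xi<\alpha^{+\W}$ and $P\prec\W|\alpha^{+\W}$.
\end{defn}

Every $\alpha$-level satisfies $ZFC^-$ and has largest cardinal $\alpha$. By
the L\"owenheim--Skolem Theorem in $\W$, every element of $\W|\alpha^{+\W}$
lies in some $\alpha$-level. We can now prove the key lemma. Note that its
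tree $\T$ need not belong to $\W$.

\begin{lem}\label{key}
Let $P$ be an $\alpha$-level of a modest, $\Omega+1$-iterable weasel $\W$. If
$\T$ is an iteration tree on $P$ of length $\theta+1$, where
$\theta\leq\alpha$, then $\OR^{\M_\theta^\T}<\alpha^{+\W}$.
\end{lem}

\begin{proof}
Extend the language of set theory by constants $\dot P,\dot\theta,\dot\T$, a
function symbol $r$, and Skolem function symbols. Let $\Gamma$ be the
recursive theory consisting of $ZFC^-$ in the language $\{\in\}$, the Skolem
axioms, and the statements
\begin{itemize}
\item $\dot P$ is a premouse, $\dot\theta\in\dot P$, and $\dot\T$ is an
iteration tree on $\dot P$ of length $\dot\theta+1$ with transitive models;
\item $r(x)=x$ for $x\in\dot P$, and $r(x)=\emptyset$ for all other $x$.
\end{itemize}
Add constants $c_0,c_1,\dots$, and let $\Gamma_n$ be $\Gamma$ together with
\[
\text{``$c_0>c_1>\dots>c_{n-1}$ are ordinals of the last model of
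$\dot\T$''}.
\]
List all closed terms recursively as $t_0,t_1,\dots$, in such a way that
$t_n$ contains no $c_m$ with $m>n$. Let $S$ be the set of all
$(x_0,\dots,x_{n-1})\in P^{<\omega}$ for which the theory
\[
\Gamma_n\cup\bigl\{\psi^{\dot P}(r(t_0),\dots,r(t_{n-1})):
P\models\psi(x_0,\dots,x_{n-1})\bigr\}
\]
is consistent. Then $S$ is closed under initial segments. Also $S\in\W$,
since $P\in\W$ and consistency is absolute.

We claim that $S$ is wellfounded. Suppose that $(x_n)_{n<\omega}$ is a
branch. By compactness, the union of the corresponding theories has a model,
and the values of the closed terms form a countable elementary submodel $\A$.
The map $r(t_n)^\A\mapsto x_n$ embeds $\dot P^\A$ elementarily into $P$, and
so into $\W|\alpha^{+\W}$. Thus $\dot P^\A$ and $\dot\theta^\A$ lie in
$\wfp(\A)$. Moreover $\dot P^\A$ is as in Lemma \ref{branch} by elementarity,
and it is $\omega_1+1$-iterable by copying. But the $c_n^\A$ form a
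descending sequence in the last model of $\dot\T^\A$, contrary to Lemma
\ref{correct}.

Hence $\W$ computes the rank of $S$. As $S$ has size at most $\alpha$ in
$\W$, we get $\rk(S)<\alpha^{+\W}$.

Finally, let $\zeta=\OR^{\M_\theta^\T}$. For a large regular $\chi$, expand
$(H_\chi,\in,P,\theta,\T)$ to a model of $\Gamma$. Given ordinals
$\zeta>\zeta_0>\dots>\zeta_{n-1}$, interpret $c_m$ as $\zeta_m$ for $m<n$ and
evaluate $(r(t_0),\dots,r(t_{n-1}))$ in this model. The result belongs to
$S$. This maps the tree of finite descending sequences from $\zeta$ into $S$,
and preserves proper extension. That tree has rank $\zeta$, so
$\zeta\leq\rk(S)<\alpha^{+\W}$.
\end{proof}

To apply Lemma \ref{key}, we regard a tree on $\W$ as a tree on $P$ in the
usual way.

\begin{lem}\label{restrict}
Let $\alpha$ be an uncountable limit cardinal and $P$ an $\alpha$-level of a
weasel $\W$. Let $\T$ be a tree on $\W$ with last model $M$, all of whose
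extenders have length less than $\alpha$. Then there is a tree on $P$ with
the same tree order, extenders and drops. Let $M^P$ be its last model.
\begin{enumerate}
\item If the main branch drops, then $M^P=M$.
\item Otherwise, let $i:\W\to M$ and $i^P:P\to M^P$ be the iteration maps.
There is an elementary $\sigma:M^P\to i(P)$ such that
$\sigma\circ i^P=i\res P$ and $\sigma$ is the identity on $\sup i[\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
We verify this for each $\T\res(\beta+1)$ by induction, writing
$\sigma_\beta$ for the map in 2. If $[0,\beta]_T$ does not drop, then the two
$\beta$th models agree below $\lambda_\beta=\sup i_{0\beta}^\T[\alpha]\geq
\alpha$, which is a limit of cardinals in both. So they have the same
extenders of length less than $\alpha$, and for $\kappa<\alpha$ they have the
same bounded functions from $[\kappa]^n$ into $\lambda_\beta$. In particular,
the two trees drop at the same stages and to the same premice.

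Suppose that $\beta$ is the tree predecessor of $\gamma+1$ and that
$[0,\gamma+1]_T$ does not drop. Put
$\sigma_{\gamma+1}([a,f])=[a,\sigma_\beta(f)]$. This map is elementary by
\L o\'s's Theorem. It is the identity on $\lambda_{\gamma+1}$, since the
ordinals below $\lambda_{\gamma+1}$ are represented by the bounded functions
just mentioned. At limits, take direct limits.
\end{proof}

\begin{lem}\label{succ}
Let $\W$ be a modest, $\Omega+1$-iterable weasel. Let $\T$ be a tree on $\W$
of length $\theta+1\leq\Omega+1$, with extenders of length less than $\Omega$
and last model $N$.
\begin{enumerate}
\item If $\OR^N>\Omega$, then $\alpha^{+N}<\alpha^{+\W}$ for club many
$\alpha<\Omega$.
\item If $\OR^N=\Omega$, then $\alpha^{+N}=\alpha^{+\W}$ for club many
$\alpha<\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=[0,\theta]_T$. For club many uncountable limit cardinals $\alpha$, the
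ordinal $\eta=\min(\alpha,\theta)$ lies on $b$, the branch $b$ does not drop
after $\eta$, and $\lh(E_\beta^\T)<\alpha$ for all $\beta<\eta$. Fix such an
$\alpha$ and let $M=\M_\eta^\T$. Then
\[
i^\T_{\eta\theta}\res\alpha=\mathrm{id},\qquad \alpha^{+N}\leq\OR^M,\qquad
\mathcal P(\alpha\times\alpha)\cap N\subset M .
\]
This is trivial if $\eta=\theta$. Otherwise $\eta=\alpha=\delta(\T\res\alpha)$,
so $\crt(i^\T_{\eta\theta})\geq\alpha$, and $\lh(E_\alpha^\T)>\alpha$ is a
cardinal of $N$ below which $M$ and $N$ agree.

We use the notation of Lemma \ref{restrict} for $\T\res(\eta+1)$. By Lemma
\ref{key},
\[
\OR^{M^P}<\alpha^{+\W}\quad\text{for every $\alpha$-level $P$ of $\W$.}
\]

1. Take any $\alpha$-level $P$. If $b$ drops, then
$\alpha^{+N}\leq\OR^M=\OR^{M^P}$, as required. If not, then $i^\T_{0\theta}$
is cofinal, so $i_{0\theta}^\T(\mu)\geq\Omega$ for some $\mu<\Omega$, and we
may assume that $\alpha>\mu$. Since $i_{\eta\theta}^\T$ fixes the ordinals
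below $\alpha$, we have $i(\mu)\geq\alpha$. Therefore
\[
\alpha^{+N}\leq\alpha^{+M}\leq i(\mu^{+\W})<\sup i[\alpha]\leq\OR^{M^P}
<\alpha^{+\W}.
\]

2. By (F2), $b$ does not drop. We may assume that $\alpha$ is closed under
$j=i_{0\theta}^\T$. Then $j$ embeds each wellorder $w\in\W$ of $\alpha$ into
the wellorder $j(w)\cap(\alpha\times\alpha)\in N$. So
$\alpha^{+\W}\leq\alpha^{+N}$.

Conversely, let $w\in N$ be a wellorder of $\alpha$. Then $w\in M$. As the
generators of $i$ are below $\alpha$, we have $w=i(f)(a)$ for some
$a\in[\alpha]^{<\omega}$ and some
$f:[\alpha]^{<\omega}\to\mathcal P(\alpha\times\alpha)$ in $\W$. Choose an
$\alpha$-level $P$ containing $f$, and let $\bar w=i^P(f)(a)$. Since $\sigma$
is the identity on $\alpha$, we get $\sigma(\bar w)=w$ and hence
$w=\bar w\cap(\alpha\times\alpha)\in M^P$. As $M^P\models ZFC^-$, it follows
that $\otp(w)<\OR^{M^P}<\alpha^{+\W}$.
\end{proof}

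The main theorem follows at once. The equivalence of 1, 3 and 4 is the
theorem of Kruschewski and Schlutzenberg.

\begin{thm}\label{main}
Let $\Omega$ be measurable, or merely Mahlo. Let $\W$ and $\R$ be
$\Omega+1$-iterable weasels, neither of which has an initial segment
satisfying $KP$ and ``there is a Woodin cardinal''. The following are
equivalent:
\begin{enumerate}
\item $\W\leq^*\R$;
\item $\alpha^{+\W}\leq\alpha^{+\R}$ for all $\alpha$ in some club subset of
$\Omega$;
\item $\alpha^{+\W}\leq\alpha^{+\R}$ for all regular $\alpha$ in some club
subset of $\Omega$;
\item $\alpha^{+\W}\leq\alpha^{+\R}$ for stationarily many $\alpha<\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ and $N'$ be the last models on the $\W$-side and the $\R$-side of the
coiteration. By (F1), one is a weasel and an initial segment of the other, so
$\alpha^{+N}=\alpha^{+N'}$ for all $\alpha<\Omega$. Applying Lemma \ref{succ}
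to both trees, we find a club on which
\[
\alpha^{+\W}<\alpha^{+\R}\text{ if }N\lhd N',\qquad
\alpha^{+\W}=\alpha^{+\R}\text{ if }N=N',\qquad
\alpha^{+\W}>\alpha^{+\R}\text{ if }N'\lhd N.
\]
Thus 1 implies 2, and 4 implies 1. Clearly 2 implies 3, and 3 implies 4
because $\Omega$ is Mahlo.
\end{proof}

\begin{cor}
If no transitive model of $KP$ has a Woodin cardinal, then the four
statements are equivalent for all $\Omega+1$-iterable weasels.
\end{cor}

\section{The Counterexample Revisited}\label{counter}

A cardinal $\delta$ of an admissible premouse $M$ is \emph{$\Sigma_1$-Woodin}
if for every $\Sigma_1^M$ set $A\subset\delta$, some $\kappa<\delta$ is
${<}\delta$-$A$-reflecting. This makes sense by Lemma \ref{proj}. As in
\cite{KS}, the witnessing extenders are taken from the sequence of $M$.

Assume that some $\omega_1+1$-iterable admissible premouse has a
$\Sigma_1$-Woodin cardinal. Passing to a countable hull and then to an
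initial segment, fix such an $M$ which is countable and has no proper
admissible initial segment with a $\Sigma_1$-Woodin cardinal. Let $\delta$ be
$\Sigma_1$-Woodin in $M$. Then $M|\delta$ satisfies $ZFC$ and has unboundedly
many measurable cardinals. By minimality and Lemma \ref{lined},
$M=\Ad(M|\delta)$, so every set in $M$ has size at most $\delta$ there.

In Subsection \ref{sub1} we find a measurable cardinal of $M$ which is Woodin
in the next admissible level. In Subsection \ref{sub2} we bound the
wellorders which are generic over such a level. In Subsection \ref{sub3} we
build the two weasels.

\subsection{Reflecting the Woodin Cardinal}\label{sub1}

We use the same hull as \cite{KS}.

\begin{lem}\label{reflect}
There is a total extender $E$ on the sequence of $M|\delta$ whose critical
point $\kappa$ is Woodin in $\Ad(M|\kappa)$.
\end{lem}

\begin{proof}
Let $A\subset\delta$ code, by G\"odel pairing, the pairs $(\varphi,a)$ such
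that $\varphi$ is $\Sigma_1$, $a\in\delta^{<\omega}$ and
$M\models\varphi(a,\delta)$. Let $\kappa$ be ${<}\delta$-$A$-reflecting. In
particular, $\kappa$ is the critical point of a total extender. For $\varphi$
in $\Sigma_1$ or $\Pi_1$ and $a\in\kappa^{<\omega}$ we have
\begin{equation}
M\models\exists\xi<\delta\,\varphi(a,\xi,\delta)\quad\Longrightarrow\quad
M\models\exists\xi<\kappa\,\varphi(a,\xi,\delta).\tag{$*$}
\end{equation}
Indeed, given a witness $\xi$, take an extender $F$ with critical point
$\kappa$ which reflects $A$ beyond the relevant code. Then $i_F(A\cap\kappa)$
records a witness below $i_F(\kappa)$, so $A\cap\kappa$ records one below
$\kappa$.

Let $\pi:N\to M$ invert the collapse of the $\Sigma_1$-hull of
$\kappa\cup\{\delta\}$. By $(*)$ for $\Sigma_1$ formulas,
$\pi(\kappa)=\delta$. So $N|\kappa=M|\kappa$. By $\Sigma_1$-elementarity,
$\kappa$ is Woodin in $N$ and every set has size at most $\kappa$ in $N$.

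Suppose that $N\models\forall\xi<\kappa\,\exists y\,\psi(\xi,y,p)$, where
$\psi$ is $\Sigma_0$. Then $M\models\exists y\,\psi(\xi,y,\pi(p))$ for all
$\xi<\kappa$. Since $\pi(p)$ is $\Sigma_1$-definable from $\delta$ and
ordinals below $\kappa$, $(*)$ for $\Pi_1$ formulas shows that this holds for
all $\xi<\delta$. So $M$ has a set containing witnesses for all $\xi<\delta$,
and by $\Sigma_1$-elementarity $N$ has one for all $\xi<\kappa$. Thus $N$ is
admissible, and $\Ad(M|\kappa)\subset N$.
\end{proof}

\subsection{Generic Wellorders over Admissible Premice}\label{sub2}

\begin{lem}\label{boolean}
Let $N$ be an admissible premouse and $\lambda$ a regular uncountable
cardinal of $N$. Let $\B\in N$ be a Boolean algebra which is complete and
$\lambda$-c.c.\ in $N$, and let $G\subset\B$ be an $N$-generic ultrafilter.
Suppose that $\langle b_{yx}:x,y<\lambda\rangle\in N$ and that
\[
y\prec x\iff b_{yx}\in G
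\]
defines a wellorder of $\lambda$. Then $\otp(\prec)\leq\OR^N$.
\end{lem}

\begin{proof}
For $x<\lambda$ and $\xi\leq\lambda$ define, by $\Sigma$-recursion on
$\beta<\OR^N$,
\[
c_x(\xi,\beta)=\bigwedge_{y<\xi}\Bigl(b_{yx}\to
\bigvee_{\gamma<\beta}c_y(\lambda,\gamma)\Bigr).
\]
By induction, $c_x(\xi,\beta)\in G$ iff every $y<\xi$ with $y\prec x$ has
$\prec$-rank less than $\beta$. Suppose that some $x$ has rank $\OR^N$, and
write $c=c_x$. Note that $c$ is increasing in $\beta$, and decreasing and
continuous in $\xi$.

\begin{claim*}
If $I\subset\lambda+1$ belongs to $N$ and has size less than $\lambda$ there,
then there is $\beta_0$ such that $c(\xi,\beta)\leq c(\xi,\beta_0)$ for all
$\xi\in I$ and all $\beta$.
\end{claim*}

To see this, consider the $\Delta_1^N$ class of those $\beta$ for which
$c(\xi,\beta)-\bigvee_{\gamma<\beta}c(\xi,\gamma)\neq0$ for some $\xi\in I$.
If it were unbounded, then by $\Sigma$-recursion $N$ would contain a sequence
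of $\lambda$ many of its elements. A single $\xi$ would work for $\lambda$
many of these, and the corresponding differences would form an antichain of
size $\lambda$ in $N$. So the class is bounded, and any strict bound serves
as $\beta_0$.

Let $\eta\leq\lambda$ be least such that $c(\eta,\beta)\notin G$ for all
$\beta$. By the choice of $x$, $\eta$ exists and is a limit ordinal. If
$\eta<\lambda$, apply the Claim to $I=\eta$. Then $c(\xi,\beta_0)\in G$ for
all $\xi<\eta$, so $c(\eta,\beta_0)\in G$, a contradiction.

So $\eta=\lambda$. Apply the Claim to $I=\{\lambda\}$, and let
$d=-c(\lambda,\beta_0)\in G$. For each $\xi<\lambda$ there is $\beta$ with
$c(\xi,\beta)\in G$, and hence with $d\wedge c(\xi,\beta)\neq0$. By
$\Sigma_1$-collection, one $\beta$ gives $d\wedge c(\xi,\beta)\neq0$ for all
$\xi<\lambda$. These elements form a decreasing sequence in $N$, which is
eventually constant by the chain condition. Thus
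$d\wedge c(\lambda,\beta)\neq0$, contrary to the choice of $\beta_0$.
\end{proof}

\subsection{The Two Weasels}\label{sub3}

We use Woodin's extender algebra with $\Omega$ generators, through the two
parts of his genericity theorem; see \cite{Farah} and \cite[\S7.2]{Outline}.

\begin{itemize}
\item[(F5)] Let $\Omega$ be inaccessible and $A\subset\Omega\times\Omega$.
Let $S\models ZFC$ be a premouse of height greater than $\Omega$ which is
$\Omega+1$-iterable for trees based on $S|\Omega$. Then some such tree yields
an iteration map $i:S\to S'$ with $i(\Omega)=\Omega$ such that $A$ satisfies
all axioms of the extender algebra of $S'|\Omega$.

\item[(F6)] If $\Omega$ is Woodin in an admissible premouse $N$, then the
extender algebra of $N|\Omega$ is complete and $\Omega$-c.c.\ in $N$. Every
$A$ satisfying its axioms induces an $N$-generic ultrafilter.
\end{itemize}

(In the usual proof, Woodinness is needed only for the chain condition, and
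only for a set coding the given antichain.)

\begin{thm}[Kruschewski--Schlutzenberg]
In $M|\delta$, for every sufficiently large measurable $\Omega$, there are
$1$-small, $\Omega+1$-iterable weasels $\W$ and $\R$ such that $\R\leq^*\W$,
but $\alpha^{+\W}<\alpha^{+\R}$ for club many $\alpha<\Omega$.
\end{thm}

\begin{proof}
Take $E$ and $\kappa$ from Lemma \ref{reflect}. Let $P=M|\mu$, where
$\mu\in(\lh(E),\delta)$ is inaccessible in $M$. By the minimality of $M$, the
premouse $P$ is $1$-small and has no Woodin cardinal. Let
$\Omega\in(\mu,\delta)$ be measurable in $M$.

We first check iterability inside $M|\delta$. Normal $\omega_1+1$-iterability
implies iterability for finite stacks of countable normal trees
\cite{Stacks}. Fix such a strategy for $P$ in $V$, where all trees of
$M|\delta$ are countable. Let $S\in M|\delta$ be a non-dropping iterate of
$P$ by this strategy, with $\Omega\in S$. Let $\T\in M|\delta$ be a tree of
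limit length based on $S|\Omega$ which follows the strategy. Every cofinal
wellfounded branch $b$ has a $Q$-structure $Q(b,\T)$, since either $b$ drops
or $\delta(\T)$ is an ordinal of $\M_b^\T$ which is not Woodin there.
Moreover $Q(b,\T)\unlhd\Ad(\M(\T))$. For otherwise, by Lemma \ref{lined},
$\delta(\T)$ would be $\Sigma_1$-Woodin in a proper admissible segment of
$\M_b^\T$, and $P$ has no such segment. By the standard uniqueness and
absoluteness of branches with $Q$-structures (see \cite[\S6]{Outline},
\cite{SILE}), at most one cofinal wellfounded branch has a $Q$-structure
without extenders above $\delta(\T)$, and this branch lies in every
transitive model of $ZFC$ containing $\T$ and that $Q$-structure. So
$M|\delta$ can iterate $S$, for trees based on $S|\Omega$, by choosing unique
cofinal wellfounded branches.

Now work in $M|\delta$. Let $\langle P_\alpha:\alpha\leq\Omega\rangle$ be the
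linear iteration of $P$ by $E$ and its images. It sends $\kappa$ to $\Omega$,
and $P_\Omega$ has cardinality $\Omega$. Choose a wellorder $A$ of $\Omega$
with $\otp(A)>\OR^{P_\Omega}$, and let $i:P_\Omega\to S'$ be given by (F5).
Put
\[
\W=P_\Omega|\Omega,\qquad\R=S'|\Omega .
\]
Both are $1$-small weasels, and they are $\Omega+1$-iterable by the previous
paragraph. As $\R$ is a normal iterate of $\W$, their coiteration ends with
$\R$ on both sides. So $\R\leq^*\W$.

By elementarity, $\Omega$ is Woodin in $\Ad(\R)$. Hence (F6) and Lemma
\ref{boolean} give
\[
\OR^{P_\Omega}<\otp(A)\leq\OR^{\Ad(\R)}.
\]
For club many cardinals $\alpha\in(\mu,\Omega)$ there is
$X\prec H_{\Omega^+}$ with $P,E,\R\in X$ and $X\cap\Omega=\alpha$. The
collapse of $X$ sends $P_\Omega$ to $P_\alpha$ and $\R$ to $\R|\alpha$.
Therefore
\[
\alpha^{+\W}=\alpha^{+P_\alpha}<\OR^{P_\alpha}<\OR^{\Ad(\R|\alpha)}
<\alpha^{+\R}.\qedhere
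\]
\end{proof}

\end{document}
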